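# Fibrations of hyperbolic manifolds force closed orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if a closed hyperbolic manifold of any dimension fibers over the circle, then every map homotopic to the monodromy has exponentially many periodic orbits. As a corollary, every flow with a cross section on such a manifold has exponentially many closed orbits, which was previously known in dimension 3. The main step is to prove that the twisted $L^2$–torsion of a mapping torus with torsion-free word-hyperbolic fundamental group is determined by the indices of its periodic points.

## 1 Introduction

### 1.1 Motivation and background

A nonsingular flow need not have a closed orbit. In dimension at least 4, Wilson's plugs [Wi] remove them all. One therefore asks which geometric hypotheses force closed orbits, and the simplest candidate is a cross section. Closed orbits are then periodic orbits of the monodromy of a fibration over the circle.

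For a hyperbolic 3–manifold the monodromy is pseudo-Anosov, and the work of Nielsen and Thurston [T] gives exponentially many periodic orbits for every map in its homotopy class. Flows with a cross section are quasigeodesic (Zeghib [Ze]), and Frankel [Fra] found closed orbits for all quasigeodesic flows on closed hyperbolic 3–manifolds. Buckminster and Rosevear [BuR] treat flows transverse to other foliations. All of these arguments use the fact that transversals are surfaces.

Fibered hyperbolic manifolds of finite volume are now known in dimensions 5 and 7 [IMM, G]. Italiano, Martelli and Migliorini ask whether every hyperbolic manifold of odd dimension fibers virtually, and Kielak [K] asks what dynamical properties the monodromy has. Martelli has found a pseudo-Anosov representative in one example (see [S]), but there is no general theory. We take up the following basic problem.

> Does a fibration of a closed hyperbolic $n$–manifold force every transverse flow to have closed orbits, and does it force exponentially many?

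We show that it does, in every dimension. Hyperbolicity of the fundamental group alone is not enough. The product of a pseudo-Anosov map with an irrational Hopf rotation of $S^3$ has no periodic point, although its mapping torus has hyperbolic fundamental group.

The closest earlier results are homological. Fuller [Fu] finds a periodic point when the fiber has nonzero Euler characteristic. Milnor [Mi] and Fried [Fri] express Reidemeister torsion as a value of a dynamical zeta function. Their formula, combined with the asymptotics of Müller and Pfaff [MP], yields one periodic point in our setting. It does not bound the number of orbits from below, since a single orbit can contribute a large torsion.

We use $L^2$–torsion instead. Here the analogous zeta function is identically 1 near the origin, so a different link with periodic orbits is needed. We obtain one from the fact that quasigeodesic orbits with the same endpoints stay uniformly close. The combinatorial ingredients are lexicographic normal forms [E] and Manning's inclusion–exclusion formula for Markov partitions [Ma].

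Two limitations should be stated. We do not treat quasigeodesic flows which have no cross section in any finite cover. Also, our manifolds are closed, whereas the fibered hyperbolic manifolds of dimension greater than 3 that we know of in the literature have cusps. Theorems A and B below do apply to the hyperbolic groups obtained from such a manifold by filling in [IMM].

### 1.2 Conventions

Hyperbolic manifolds are oriented. The non-orientable case follows by passing to a double cover.

Throughout, $G$ is a torsion-free word-hyperbolic group with a fixed word metric, and $h\colon G\to\mathbb Z$ is a surjective homomorphism, called *height*, with kernel $K$. The centralizer of a nontrivial element of $G$ is infinite cyclic [BH]. So if $h(g)\neq0$, the centralizer of $g$ meets $K$ trivially.

Matrices act on row vectors. For a square matrix over $\mathbb CG$, we write $\det_G$ for the Fuglede–Kadison determinant, which is taken to be $0$ on non-injective operators. See [L1] for its basic properties.

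### 1.3 Statement of results

Let $X$ be a finite connected complex and $f\colon X\to X$ a homotopy equivalence. We call $(X,f)$ *hyperbolic* if the fundamental group $G$ of the mapping torus is torsion-free and word-hyperbolic. Projection to the circle defines the height. An element $g$ of height $k\ge1$ labels a Nielsen fixed point class of $f^k$, and we call the conjugacy class of $g$ *essential* if this fixed point class has nonzero index. For every map homotopic to $f$, each essential class is represented by an iterate of a periodic orbit.

In Section 2 we introduce *graded graphs* and their representations. They encode both the fixed point indices and the $L^2$–torsion $\tau(f;V)$ twisted by a finite-dimensional complex representation $V$ of $G$. In Section 3 we use hyperbolicity to transfer representations from one graph to another.

In Section 4 we construct a *partition of unity*, which is a virtual representation that counts each relevant conjugacy class exactly once. This gives our first result.

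**Theorem A.** *Let $(X,f)$ be hyperbolic. If there are no essential classes, then $\tau(f;V)=0$ for every $V$. In particular, if the mapping torus has nonzero $L^2$–torsion, then every map homotopic to $f$ has a periodic point.*

In Section 5 we count essential classes.

**Theorem B.** *Let $(X,f)$ be hyperbolic. Then one of the following holds.*

1. *There is $c>0$ such that for all large $k$ there are at least $e^{ck}$ essential classes of height at most $k$.*
2. *There are finitely many triples $(g_i,\mu_i,n_i)\in G\times\mathbb C^*\times\mathbb Z$ such that every essential class contains a power of some $g_i$, and for every $V$,*
$$\tau(f;V)=\sum_i n_i\sum_{\alpha}\log^+|\mu_i\alpha|,$$
*where $\alpha$ runs over the eigenvalues of $V(g_i)$ with multiplicity.*

Finally, in Section 6 we show that the torsion of a hyperbolic manifold is incompatible with the second alternative.

**Theorem C.** *Let $M$ be a closed hyperbolic manifold, and let $M\to S^1$ be a smooth fibration with connected fiber $F$. There is $c>0$ such that for all large $k$, every continuous map $F\to F$ homotopic to the monodromy has at least $e^{ck}$ periodic orbits of period at most $k$, representing distinct free homotopy classes in $M$.*

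## 2 Graded graphs

**Definition 2.1.** A *graded graph* $\Gamma$ is a finite directed graph in which each edge $e$ has a label $\ell(e)\in G$ of height 1. The label of a path is the product of the labels of its edges.

The *lift* $\widetilde\Gamma$ has vertices $(v,x)$, with $v$ a vertex of $\Gamma$ and $x\in G$. Each edge $e\colon v\to w$ gives edges $(v,x)\to(w,x\ell(e))$. We call $x$ the *position* and $h(x)$ the *height* of $(v,x)$. Distances between vertices are distances between their positions.

The group $G$ acts on $\widetilde\Gamma$ on the left. Conversely, suppose a directed graph has a free $G$–action with finite quotient, and an equivariant integer height function which increases by 1 along each edge. Choosing a vertex of height 0 in each orbit identifies it with the lift of a graded graph.

Paths are always directed. Closed paths are based, and have positive length unless we say otherwise. A *line* is a bi-infinite path in $\widetilde\Gamma$, so it has one vertex at each height. For $h(g)=k\geq1$, a *$g$–line* is a line invariant under $g$.

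Reading a $g$–line from height 0 to height $k$ gives a closed path $p$ in $\Gamma$ and a position $x\in K$ with $x\ell(p)x^{-1}=g$. This is a bijection between $g$–lines and such pairs $(p,x)$. Since $p$ determines $x$, there are only finitely many $g$–lines.

**Definition 2.2.** A *representation* $\rho$ of $\Gamma$ assigns a finite-dimensional complex vector space $\rho_v$ to each vertex, and a linear map $\rho(e)\colon\rho_v\to\rho_w$ to each edge $e\colon v\to w$. Equivalently, it is a finite-dimensional module over the path algebra. We define
$$T_\rho(g)=\sum_{g\text{–lines }(p,x)}\operatorname{tr}\rho(p),\qquad A_\rho=\sum_e\rho(e)\otimes\ell(e),\qquad \Delta(\rho)=\log{\det}_G(1-A_\rho).$$

The trace along a $g$–line does not depend on the height at which one starts reading. Hence $T_\rho$ is a class function on elements of positive height. Also, $T_\rho(g)$ is the sum of the coefficients of $\operatorname{tr}(A_\rho^{k})\in\mathbb CG$ over the $K$–conjugacy class of $g$.

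**Lemma 2.3.** *We have $0\le\Delta(\rho)<\infty$. In particular, $1-A_\rho$ is injective on $\ell^2$. Moreover, $\Delta$ is additive on short exact sequences of representations.*

*Proof.* The function $\varphi(z)=\log\det_G(1-zA_\rho)$ is subharmonic on $\mathbb C$ [Br]. For $|u|=1$, the map $g\mapsto u^{h(g)}g$ extends to a trace-preserving automorphism of the group von Neumann algebra, which sends $A_\rho$ to $uA_\rho$. So $\varphi$ depends only on $|z|$, and the mean value inequality gives $\varphi(1)\ge\varphi(0)=0$. Additivity is the formula for the determinant of a block triangular operator. $\square$

A *virtual representation* is a formal integer combination of representations. We extend traces, $T$ and $\Delta$ linearly. Representations of different graphs are added by passing to the disjoint union. Tensor products of representations of one graph are taken vertex by vertex, so that traces along closed paths multiply.

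**Lemma 2.4.** *If two virtual representations of $\Gamma$ have the same trace along every closed path, then they have the same value of $\Delta$.*

*Proof.* Let $\rho$ be their difference. Representations on which all edges act by zero have $\Delta=0$. By adding such representations, we may assume that $\rho$ has virtual dimension zero at every vertex. The character of $\rho$ then vanishes on the whole path algebra. Characters of non-isomorphic simple modules are linearly independent, so the composition factors of $\rho$ cancel. Now apply Lemma 2.3. $\square$

Given $V\colon G\to GL_d(\mathbb C)$, define $\rho^V(e)=\rho(e)\otimes V(\ell(e))$. Then
$$T_{\rho^V}(g)=T_\rho(g)\operatorname{tr}V(g).\tag{1}$$

**Example 2.5.** Let $g$ generate a maximal cyclic subgroup, with $h(g)=k\ge1$. Let $\Gamma$ be a cycle of length $k$ with total label $g$, and let $\kappa_{g,\mu}$ be a rank one representation with holonomy $\mu\in\mathbb C^*$.

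The lines of $\widetilde\Gamma$ correspond to the cosets of $\langle g\rangle$, and $g^j$ fixes only the trivial coset. So $T_{\kappa_{g,\mu}}$ equals $\mu^j$ on the conjugates of $g^j$, and vanishes elsewhere.

Elementary row and column operations reduce $1-A_{\kappa^V_{g,\mu}}$ to the direct sum of $1-\mu V(g)\otimes g$ and an identity matrix. Triangularizing $V(g)$ and applying Jensen's formula gives
$$\Delta(\kappa_{g,\mu}^V)=\sum_\alpha\log^+|\mu\alpha|,\tag{2}$$
where the sum is over the eigenvalues of $V(g)$.

**Example 2.6.** Let $(X,f)$ be hyperbolic, and homotope $f$ to be cellular. The chain complex of the universal cover of the mapping torus is the mapping cone of
$$1-A_*\colon\ \mathbb CG\otimes_{\mathbb CK}C_*(\widetilde X)\to\mathbb CG\otimes_{\mathbb CK}C_*(\widetilde X),$$
where the entries of each matrix $A_j$ are supported in height 1. Thus $A_j=A_{\rho_j}$ for representations $\rho_j$ of a graded graph with one vertex. Put
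$$\rho_f=\sum_j(-1)^j\rho_j,\qquad \tau(f;V)=\Delta(\rho_f^V).$$

The Reidemeister trace formula (see [J, Section 1]) says that $T_{\rho_f}(g)$ is the index of the fixed point class labelled by $g$. So the class of $g$ is essential exactly when $T_{\rho_f}(g)\ne0$.

The mapping cone is filtered by subcomplexes whose successive quotients are the cones of the maps $1-A_j$. By Lemma 2.3 and the sum formula for torsion [L1, Theorem 3.35], the twisted complex is $L^2$–acyclic and of determinant class. Its $L^2$–torsion is $\tau(f;V)$, up to an overall sign convention. For unimodular $V$ this is the twisted $L^2$–torsion of the mapping torus, which is a simple homotopy invariant [L2].

Lemma 2.4 is not enough to prove Theorem A. Many closed paths can have conjugate labels, and their traces can cancel in $T_{\rho_f}$ without vanishing individually. The next two sections deal with this cancellation.

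## 3 Lines are uniformly quasigeodesic

**Lemma 3.1.** *For each finite set $S\subset h^{-1}(1)$ there is a constant $D(S)$ with the following property. Let $(x_i)$ and $(y_i)$ be sequences in $G$ with $h(x_i)=h(y_i)$ and $x_i^{-1}x_{i+1},\,y_i^{-1}y_{i+1}\in S$. Suppose that either they are finite with the same endpoints, or they are bi-infinite with $\sup_i d(x_i,y_i)<\infty$. Then $d(x_i,y_i)\le D(S)$ for all $i$.*

*Proof.* Choose $C$ so that $h$ is $C$–Lipschitz and the elements of $S$ have length at most $C$. Then
$$C^{-1}|i-j|\le d(x_i,x_j)\le C|i-j|,$$
and likewise for $(y_i)$. In either case we have two quasigeodesics with the same, possibly ideal, endpoints. By the Morse lemma [BH, III.H], each $x_i$ lies within some $H=H(S)$ of a point $y_j$. Comparing heights gives $|i-j|\le CH$, so $d(x_i,y_i)\le H+C^2H$. $\square$

In particular, the lemma applies to any two lines which are invariant under positive powers of the same element.

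**Construction 3.2.** Let $\Gamma,\Gamma'$ be graded graphs, let $S$ be the set of all their edge labels, and let $B$ be the set of elements of $K$ of length at most $D(S)$. Given a representation $\rho'$ of $\Gamma'$, we define a representation $W(\rho')$ of $\Gamma$.

At each vertex of $\Gamma$ we place the space $\bigoplus_{(v',u)}\rho'_{v'}$, where $v'$ is a vertex of $\Gamma'$ and $u\in B$. For an edge $e$ of $\Gamma$, the block of $W(\rho')(e)$ from $(v',u)$ to $(w',u^+)$ is the sum of $\rho'(e')$ over the edges $e'\colon v'\to w'$ satisfying
$$u^+=\ell(e)^{-1}u\,\ell(e').\tag{3}$$
Thus $u$ records the position of a path in $\widetilde\Gamma'$ relative to a path in $\widetilde\Gamma$. Exchanging the two graphs, a representation $\rho$ of $\Gamma$ gives a representation $W'(\rho)$ of $\Gamma'$.

**Lemma 3.3.** *For virtual representations $\rho$ of $\Gamma$ and $\rho'$ of $\Gamma'$:*

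1. *$\operatorname{tr}W(\rho')(p)=T_{\rho'}(\ell(p))$ for every closed path $p$ in $\Gamma$, and similarly for $W'$;*
2. *$\Delta(\rho\otimes W(\rho'))=\Delta(W'(\rho)\otimes\rho')$.*

*Proof.* By linearity we may assume that $\rho,\rho'$ are representations.

Let $g=\ell(p)$. The trace in (1) is the sum of $\operatorname{tr}\rho'(p')$ over the closed paths $p'$ and elements $u\in B$ such that $u=g^{-1}u\,\ell(p')$ and all intermediate relative positions lie in $B$. These are the $g$–lines $(p',u)$ of $\Gamma'$ which stay within $D(S)$ of the $g$–line $(p,1)$ of $\Gamma$. By Lemma 3.1, every $g$–line does so.

For (2), index the summands of $W'(\rho)$ by $u^{-1}$ instead of $u$. Then the matrices of both representations are sums over the triples $(e,e',u)$ with $u,u^+\in B$. The term of the first is $\rho(e)\otimes\rho'(e')\otimes\ell(e)$, and the term of the second is $\rho(e)\otimes\rho'(e')\otimes\ell(e')$, placed in the same block. By (3), $\ell(e')=u^{-1}\ell(e)u^+$. So the two matrices are conjugate by the diagonal unitary matrix with entries $u$. $\square$

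## 4 Construction of a partition of unity

### 4.1 Normal forms

We use the word difference automaton of [E], restricted to words whose letters all have height 1.

**Lemma 4.1.** *Let $\Gamma$ be a graded graph with set of edge labels $S$. There is a graded graph $\Theta$ with labels in $S$ such that:*

1. *any two vertices of $\widetilde\Theta$ are joined by at most one path;*
2. *if $\Gamma$ has a $g$–line, then $\Theta$ has a $g^j$–line for some $j\geq1$.*

*Proof.* Order $S$, and put $D=D(S)$. Write $\bar w\in G$ for the product of a word $w$ in the alphabet $S$. Words with the same product have the same length. Call $w$ *minimal* if it is lexicographically least among the words with product $\bar w$. Prefixes of minimal words are minimal.

Let $C(w)$ be the set of elements $\bar w^{-1}\bar w'$, where $w'<w$ is a word of the same length whose prefixes stay within $D$ of the corresponding prefixes of $w$. By Lemma 3.1, $w$ is minimal if and only if $1\notin C(w)$. For $s\in S$, the set $C(ws)$ consists of the elements of length at most $D$ in
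$$\{s^{-1}us' : u\in C(w),\ s'\in S\}\cup\{s^{-1}s' : s'<s\}.$$
So it depends only on $C(w)$ and $s$.

The vertices of $\Theta$ are the finitely many sets $C(w)$ with $w$ minimal. There is one edge labelled $s$ from $C(w)$ to $C(ws)$ whenever $1\notin C(ws)$. A path starting at $C(w)$ is determined by the word $w_1$ that it spells, and $ww_1$ is minimal. Hence the path is determined by its label. This proves (1).

For (2), we may assume after conjugating that $g=\ell(p)$ for a closed path $p$ of length $k$. The minimal word for $g^N$ defines a path in $\Theta$. By Lemma 3.1, its position at time $ik$ is $g^iu_i$, where $u_i\in K$ has length at most $D$. Let $v_i$ be its vertex at that time. For large $N$, there are $i<i'$ with $(u_i,v_i)=(u_{i'},v_{i'})$. The subpath between these times is closed and has label $u_i^{-1}g^{i'-i}u_i$. It therefore defines a $g^{i'-i}$–line. $\square$

### 4.2 Inclusion and exclusion

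For $h(g)\ge1$, let $\mathcal E(g)$ be the set of lines in $\widetilde\Theta$ which are invariant under some positive power of $g$.

Suppose two of these lines share a vertex $z$. They are both invariant under some $g^j$, so both pass through $g^jz$, and Lemma 4.1(1) shows that they coincide. Distinct elements of $\mathcal E(g)$ are therefore disjoint. They stay within $D$ of one another, so $|\mathcal E(g)|$ is bounded independently of $g$. The element $g$ permutes $\mathcal E(g)$.

The following is Manning's construction [Ma], carried out equivariantly.

**Construction 4.2.** For $r\ge1$, a vertex of $\widetilde\Theta_r$ is a set of $r$ vertices of $\widetilde\Theta$ which have equal heights and pairwise distances at most $D$. An edge from $Z$ to $Z'$ is a set of $r$ edges of $\widetilde\Theta$ defining a bijection $Z\to Z'$.

The action of $G$ has finite quotient, and it is free because $G$ is torsion-free. So $\widetilde\Theta_r$ is the lift of a graded graph $\Theta_r$, which is empty for large $r$.

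Order the elements of each $Z$, equivariantly under $G$. Assigning to each edge the sign of its bijection defines a rank one representation $\varepsilon_r$ of $\Theta_r$. Put
$$\Gamma'=\bigsqcup_{r\ge1}\Theta_r,\qquad\omega=\sum_{r\geq1}(-1)^{r-1}\varepsilon_r.$$

**Lemma 4.3.** *The number of $g$–lines of $\Gamma'$ is bounded independently of $g$. If $\Gamma$ has a $g$–line, then $T_\omega(g)=1$.*

*Proof.* A line in $\widetilde\Theta_r$ is a family of $r$ disjoint lines in $\widetilde\Theta$ which stay within $D$ of one another. If the family is $g$–invariant, each member is invariant under $g^{r!}$. So the $g$–lines of $\Theta_r$ are exactly the $g$–invariant subsets of $\mathcal E(g)$ with $r$ elements. This gives the bound.

The trace of $\varepsilon_r$ along such a line is the sign of the permutation that $g$ induces on the subset. Let $P$ be the permutation matrix of $g$ on $\mathcal E(g)$. Then
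$$T_\omega(g)=\sum_{r\ge1}(-1)^{r-1}\operatorname{tr}\Lambda^rP=1-\det(1-P).$$
If $\Gamma$ has a $g$–line, then $\mathcal E(g)$ is nonempty by Lemma 4.1(2). So $P$ has eigenvalue 1. $\square$

### 4.3 Traces determine the determinant

**Theorem 4.4.** *If $\rho$ is a virtual representation of a graded graph $\Gamma$ and $T_\rho=0$, then $\Delta(\rho)=0$.*

*Proof.* Take $\Gamma'$ and $\omega$ from Construction 4.2. By Lemmas 3.3(1) and 4.3, $W(\omega)$ has trace 1 along every closed path of $\Gamma$. By Lemma 3.3(1) and the hypothesis, $W'(\rho)$ has trace 0 along every closed path of $\Gamma'$. Hence
$$\Delta(\rho)=\Delta(\rho\otimes W(\omega))=\Delta(W'(\rho)\otimes\omega)=0.$$
The outer equalities are Lemma 2.4, and the middle one is Lemma 3.3(2). $\square$

**Theorem A.** *Let $(X,f)$ be hyperbolic. If there are no essential classes, then $\tau(f;V)=0$ for every $V$. In particular, if the mapping torus has nonzero $L^2$–torsion, then every map homotopic to $f$ has a periodic point.*

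*Proof.* By Example 2.6, $T_{\rho_f}=0$. By (1), $T_{\rho_f^V}=0$. Now apply Theorem 4.4. $\square$

## 5 Growth of essential classes

We need an elementary fact about simple representations. For related uses of characters of words, see Berstel and Reutenauer [BeR].

**Lemma 5.1.** *Let $\sigma$ be a simple representation of a finite directed graph, with nonzero trace along some closed path. Then one of the following holds.*

(a) *There is $C$ such that for every $j\geq1$, there are at least $2^j$ closed paths $p$ of length at most $Cj$ with $\sigma(p)\neq0$.*

(b) *There is a closed path $q_0$ such that every closed path $p$ with $\operatorname{tr}\sigma(p)\ne0$ is a power of a rotation of $q_0$.*

*Proof.* By Burnside's theorem, the images of all paths, including the trivial ones, span $\operatorname{End}(\bigoplus_v\sigma_v)$.

Fix a vertex $v$ at which some closed path has nonzero image. Among these paths choose $x$ so that $\sigma(x)$ has least rank, say $r$. There is a path $y$ with $\operatorname{tr}\sigma(xy)\ne0$. Then $q=xy$ is closed at $v$, and $\sigma(q)$ has rank $r$ and is not nilpotent. Let $U$ be its image.

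Call a possibly trivial closed path $y$ at $v$ *admissible* if $\sigma(qyq)\ne0$. In that case $\sigma(qyq)$ has rank $r$, so $\sigma(yq)$ restricts to an automorphism of $U$. The trivial path is admissible.

Suppose some admissible $y$ does not commute with $q$, as a word in the edges. Then $q$ and $yq$ do not commute, so they freely generate a free semigroup. Every element of this semigroup acts invertibly on $U$, and (a) follows.

Otherwise every admissible path is a power of the primitive root $q_0$ of $q$. Let $p$ be closed with $\operatorname{tr}\sigma(p)\ne0$. For each $j$ we have $\sigma(p^j)\neq0$. Since paths span a full matrix algebra, there are paths $y_1,y_2$ with $\sigma(qy_1p^jy_2q)\neq0$. So every power of $p$ is a subpath of a power of $q_0$, and (b) follows. $\square$

**Theorem B.** *Let $(X,f)$ be hyperbolic. Then one of the following holds.*

1. *There is $c>0$ such that for all large $k$ there are at least $e^{ck}$ essential classes of height at most $k$.*
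2. *There are finitely many triples $(g_i,\mu_i,n_i)\in G\times\mathbb C^*\times\mathbb Z$ such that every essential class contains a power of some $g_i$, and for every $V$,*
$$\tau(f;V)=\sum_i n_i\sum_{\alpha}\log^+|\mu_i\alpha|,$$
*where $\alpha$ runs over the eigenvalues of $V(g_i)$ with multiplicity.*

*Proof.* Write $T=T_{\rho_f}$. Let $\Gamma$ be the graph of Example 2.6, and let $\Gamma'$ be given by Construction 4.2. Passing to composition factors, write $W'(\rho_f)=\sum_l m_l\sigma_l$. Here the $\sigma_l$ are pairwise non-isomorphic simple representations of $\Gamma'$, and $m_l\ne0$. By Lemma 3.3,
$$T(\ell(p))=\sum_lm_l\operatorname{tr}\sigma_l(p)\tag{4}$$
for every closed path $p$ in $\Gamma'$.

Suppose first that some $\sigma_l$ satisfies Lemma 5.1(a). By the density theorem, the path algebra surjects onto the product of the full matrix algebras of these simple modules. Choose a finite set $Z$ of paths whose images span this product.

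The bilinear form $\sum_lm_l\operatorname{tr}(a_lb_l)$ on the product is nondegenerate. So whenever $\sigma_l(p)\ne0$, there is $z\in Z$ such that $pz$ is a closed path with $T(\ell(pz))\neq0$. For each $j$, this gives at least $2^j/|Z|$ closed paths of length $O(j)$ with essential labels.

Let $h(g)=k$. A closed path with label conjugate to $g$ is obtained by reading a $g$–line from one of $k$ consecutive heights. By Lemma 4.3 there are $O(k)$ such paths. Hence the number of essential classes grows exponentially, and (1) holds.

Now suppose that no $\sigma_l$ satisfies (a). If $T(g)\neq0$, then $\Gamma$ has a $g$–line, so $T_\omega(g)=1$. Thus $g$ is conjugate to the label of a closed path in $\Gamma'$. By (4) and Lemma 5.1, $T$ is supported on the conjugates of the positive powers of finitely many elements. We may take these to be elements $a_1,\dots,a_s$ of positive height which generate pairwise non-conjugate maximal cyclic subgroups.

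Apply Lemma 3.3(1) to transfer $\rho_f$ to a cycle with total label $a_t$. This shows that
$$T(a_t^j)=\sum_\mu n_{t,\mu}\,\mu^j\qquad(j\geq1),$$
where the sum is finite, $\mu\in\mathbb C^*$, and $n_{t,\mu}\in\mathbb Z$. By Example 2.5, the virtual representation
$$\rho=\rho_f-\sum_{t,\mu}n_{t,\mu}\,\kappa_{a_t,\mu}$$
has $T_\rho=0$. By (1) and Theorem 4.4, $\Delta(\rho^V)=0$ for every $V$. Formula (2) now gives the second alternative. $\square$

**Remark 5.2.** The second alternative occurs. If $X$ is simply connected then $G=\mathbb Z$, and the untwisted torsion is an alternating sum of logarithmic Mahler measures, which need not vanish. So nonzero untwisted torsion does not by itself give many essential classes.

## 6 Closed orbits and the torsion of hyperbolic manifolds

### 6.1 Twisted torsion

Let $M$ be a closed hyperbolic manifold of dimension $2m+1\ge3$, so that $\pi_1(M)\subset SO_0(2m+1,1)$. Put $\delta=(m,m-1,\dots,0)$. For integers $\lambda_0>\dots>\lambda_m>0$, let $V_\lambda$ be the irreducible complex representation of $SO_0(2m+1,1)$ with highest weight $\lambda-\delta$. It is unimodular. We use the following known formula.

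**Theorem 6.1.** *There is a constant $c_m\ne0$, depending only on $m$, such that the combinatorial $L^2$–torsion of $M$ twisted by $V_\lambda$ equals $c_m\operatorname{vol}(M)\,t(\lambda)$, where*
$$t(\lambda)=\dim V_\lambda\sum_{k=0}^m\int_0^{\lambda_k}\prod_{j\ne k}\frac{s^2-\lambda_j^2}{\lambda_k^2-\lambda_j^2}\,ds.$$

The analytic $L^2$–torsion is computed by Bergeron and Venkatesh [BV, Section 5]; see also [MP]. Its equality with the combinatorial torsion is the $L^2$ Cheeger–Müller theorem for unimodular coefficients [Zh, Wa]. The dual of $V_\lambda$ has the same torsion, so the choice between homological and cohomological conventions does not matter.

Let $H\cong\mathbb R$ be the group of pure translations along a geodesic. Put $x_i=m+2-i$ for $0\le i\le m+1$, and let $\lambda^{(i)}$ be obtained from $(x_0,\dots,x_{m+1})$ by omitting $x_i$.

**Lemma 6.2.** *The virtual representation $\sum_i(-1)^iV_{\lambda^{(i)}}$ has character zero on $H$, but $\sum_i(-1)^i\,t(\lambda^{(i)})\ne0$.*

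*Proof.* We use the following expansion twice. For any functions $\phi_0,\dots,\phi_m$,
$$\sum_i(-1)^i\det\big(\phi_j(\lambda^{(i)}_k)\big)_{k,j}=\det\big(1,\phi_0(x_i),\dots,\phi_m(x_i)\big)_{i}.\tag{5}$$

Take standard coordinates $y_0,\dots,y_m$ on a Cartan subalgebra of $\mathfrak{so}(2m+2,\mathbb C)$, so that $H$ corresponds to the real $y_0$–axis. At a generic point of the hyperplane $y_m=0$, the Weyl character formula reads
$$\operatorname{tr}V_\lambda(\exp y)=\frac{\det(\cosh\lambda_ky_j)}{\det(\cosh\delta_ky_j)},$$
since the accompanying determinant of hyperbolic sines vanishes there.

Apply (5) with $\phi_j(x)=\cosh xy_j$. Since $\phi_m=1$, the right side is zero. By continuity the virtual character vanishes on the whole hyperplane. This contains the $y_0$–axis because $m\ge1$, which proves the first assertion.

For the second, let $U=(\lambda_k^{2j})_{k,j}$. By the Weyl dimension formula, $\dim V_\lambda=b\det U$ for a constant $b\neq0$ independent of $\lambda$. The integrand in Theorem 6.1 is the Lagrange polynomial $\sum_js^{2j}(U^{-1})_{jk}$. Integrating and using Cramer's rule, we get
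$$t(\lambda)=b\sum_{j=0}^m\frac{\det U_j}{2j+1},$$
where $U_j$ is obtained from $U$ by replacing the column $(\lambda_k^{2j})_k$ with $(\lambda_k^{2j+1})_k$.

Apply (5) to each term. For $j\ge1$ the matrix $U_j$ already has a column of ones, so that term contributes nothing. Therefore
$$\sum_i(-1)^i\,t(\lambda^{(i)})=b\det\big(1,\ x_i,\ x_i^2,\ x_i^4,\ \dots,\ x_i^{2m}\big)_i.$$
By Descartes' rule of signs, a nonzero real polynomial with $m+2$ monomials has at most $m+1$ positive roots. So this determinant is nonzero. $\square$

**Example 6.3.** In dimension 3, the three representations have dimensions $3,8,5$. The values of $t$ are $13/3,\ 44/3,\ 37/3$, with alternating sum $2$.

### 6.2 Closed orbits

**Theorem C.** *Let $M$ be a closed hyperbolic manifold, and let $M\to S^1$ be a smooth fibration with connected fiber $F$. There is $c>0$ such that for all large $k$, every continuous map $F\to F$ homotopic to the monodromy has at least $e^{ck}$ periodic orbits of period at most $k$, representing distinct free homotopy classes in $M$.*

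*Proof.* Since $\chi(M)=0$, the dimension of $M$ is odd. Triangulate $F$, and let $f$ be a cellular map homotopic to the monodromy. Then $(F,f)$ is hyperbolic. Its mapping torus is homotopy equivalent to $M$, and the equivalence is simple because the Whitehead group of $\pi_1(M)$ vanishes [FJ]. By Example 2.6, Theorem 6.1 and Lemma 6.2,
$$\sum_i(-1)^i\,\tau(f;V_{\lambda^{(i)}})\ne0.\tag{6}$$

Suppose that the second alternative of Theorem B holds. Each $g\in\pi_1(M)$ is conjugate in $SO_0(2m+1,1)$ to the product of some $a\in H$ and a rotation commuting with $a$. The moduli of the eigenvalues of $V_\lambda(g)$ are then the eigenvalues of $V_\lambda(a)$.

By Lemma 6.2, these moduli cancel, with multiplicity, in the alternating sum over $i$. The formula in Theorem B involves the eigenvalues only through their moduli. So the sum in (6) is zero, which is a contradiction.

Hence the number of essential classes of height at most $k$ grows exponentially. For any map homotopic to $f$, each of these classes is represented by an iterate of a periodic orbit of period at most $k$. Each free homotopy class of orbits accounts for at most $k$ of them. The theorem follows after decreasing $c$. $\square$

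**Corollary 6.4.** *Let $Y$ be a $C^1$ vector field on a closed hyperbolic manifold $M$. Suppose that on some finite cover there is a smooth closed 1–form which is positive on the lift of $Y$. Then there is $c>0$ such that for all large $L$, the flow of $Y$ has at least $e^{cL}$ closed orbits of period at most $L$.*

*Proof.* Perturb the form so that it has rational periods and is still positive on the lift of $Y$. It then defines a smooth fibration of the cover with connected fibers, and each fiber is a cross section. The return time is bounded, and Theorem C applies to the return map. Each closed orbit in $M$ has boundedly many lifts to the cover, so the estimate descends to $M$. $\square$
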